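\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Ok}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bK}{\mathbf K}
\newcommand{\bz}{\mathbf z}
\newcommand{\cK}{\mathcal K}
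\newcommand{\fc}{\mathfrak c}
\newcommand{\Gsc}{G_{\mathrm{sc}}}
\newcommand{\Stop}{\Sigma^{\mathrm{top}}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title[Twisted Kottwitz--Viehmann varieties]{Dimension and irreducible components of twisted Kottwitz--Viehmann varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the non-emptiness pattern and the dimension of the varieties that underlie regular twisted orbital integrals of spherical functions. The twist may be a diagram automorphism, a generator of the Galois group of a totally ramified cyclic extension, or a product of the two. There is no restriction on the characteristic, and wild ramification is allowed. The proof combines the Lang--Weil estimate with a degeneration of the twisted characteristic polynomial to monomials. For diagram automorphisms and large residue characteristic, we also show that the centralizer orbits of top-dimensional components are counted by a weight multiplicity of the dual group.
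\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main result}\label{ss:main}
Orbital integrals of spherical Hecke functions count points on subvarieties of the affine Grassmannian that were first studied by Kottwitz and Viehmann \cite{KV}. The basic questions about these varieties are when they are non-empty, what their dimension is, and how many top-dimensional components they have. Cyclic base change and twisted endoscopy involve twisted orbital integrals instead. We study the same questions for the corresponding varieties.

Let $F$ be a non-archimedean local field with uniformizer $\pi$ and residue field $\mathbb F_q$ of characteristic $p$. Let $L$ be the completed maximal unramified extension of $F$, with residue field $k$. Let $E/F$ be a totally ramified cyclic extension of degree $e\ge1$, with uniformizer $\varpi$, and let $\tau$ generate $\Gal(E/F)$. Put $\breve E=E\otimes_FL$. Let $G$ be a pinned split connected reductive group with maximal torus $T$, and let $\theta$ be a pinned automorphism of finite order $d$. Then $\vartheta=\theta\tau$ acts on $G(\breve E)$ and preserves $K=G(\Ok_{\breve E})$. For $\delta\in G(E)$ and a dominant $\mu\in X_*(T)$, the \emph{twisted Kottwitz--Viehmann variety} is
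$$X_\mu(\delta)=\{gK\in G(\breve E)/K\mid g^{-1}\delta\,\vartheta(g)\in K\varpi^\mu K\}.$$

We need four invariants of $\delta$. The Kottwitz homomorphism $G(E)\to\pi_1(G)$ gives a class $\kappa(\delta)\in\pi_1(G)_\theta$. Let $n$ be a common multiple of $d$ and $e$. The Newton point $\nu_\delta$ is $1/n$ times the dominant valuation vector of the semisimple part of $\delta\vartheta(\delta)\cdots\vartheta^{n-1}(\delta)$, where $\varpi$ has valuation $1$.

Next let $\bG=\Res_{E/F}\Gsc$, with its standard maximal torus $\bT$. We view $\vartheta$ as an $F$-automorphism of $\bG$. We call $\delta$ \emph{regular} if $\Ad(\delta)\vartheta$ is conjugate under $\bG(\overline F)$ to $\Ad(x)\vartheta$ for some $x\in\bT(\overline F)$ such that
$$D(\delta):=\det\big(1-\Ad(x)\vartheta\mid\Lie\bG/\Lie\bT\big)\ne0.$$
In that case $D(\delta)$ does not depend on $x$, and the fixed points of $\Ad(\delta)\vartheta$ in $\bG$ form a torus $S_\delta$ (see \S\ref{ss:regular}). We set
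$$c(\delta)=\Art(S_\delta)-\Art(\bT^\vartheta),$$
where $\Art(S)$ is the Artin conductor of the Galois module $X^*(S)\otimes\Q$.

Write $\mu^\natural$ for the image of $\mu$ in $\pi_1(G)_\theta$ and $\mu^\diamond$ for its $\theta$-average. Let $\rho$ be the half sum of the positive roots of $G$, and let $v$ be the valuation with $v(\pi)=1$.

\begin{thmA}[Theorem \ref{t:main}]
Let $\delta$ be regular. Then $X_\mu(\delta)\ne\emptyset$ if and only if $\kappa(\delta)=\mu^\natural$ and $\nu_\delta\le\mu^\diamond$. In that case
$$\dim X_\mu(\delta)=\pr{\rho,\mu}+\tfrac12\big(v(D(\delta))-c(\delta)\big).$$
\end{thmA}

For example, take $G=\mathrm{GL}_n$ and $\theta=1$. The theorem then says that $X_\mu(\delta)$ has the same non-emptiness pattern and dimension as the untwisted variety of the norm of $\delta$, however wildly $E/F$ is ramified (Corollary \ref{c:bc}).

For diagram automorphisms we also count components. Let $V_\mu$ be the irreducible representation of the dual group $\widehat G$ of highest weight $\mu$, and let $\Stop(X)$ be the set of top-dimensional irreducible components of $X$.

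\begin{thmB}[Theorem \ref{t:comp}]
Suppose that $E=F$ is unramified over $\Q_p$, that $p$ is large in terms of $(G,\theta)$, and that $T^\theta$ is connected. Let $\delta$ be regular, and assume that its $\theta$-centralizer $G_\delta$ is a torus. If $X_\mu(\delta)\neq\emptyset$, then
$$|G_\delta(L)\backslash\Stop(X_\mu(\delta))|=\dim V_\mu(\lambda_\delta).$$
Here $\lambda_\delta$ is the character of $\widehat T^\theta$ defined in \S\ref{ss:comp}, and $V_\mu(\lambda_\delta)$ is the corresponding weight space.
\end{thmB}

The condition on $T^\theta$ holds if $G$ is adjoint or simply connected, and for $\mathrm{GL}_{2n}$.

\subsection{Previous results}
For affine Springer fibers in Lie algebras, the dimension formula was conjectured by Kazhdan--Lusztig \cite{KL} and proved by Bezrukavnikov \cite{Be}. For $\vartheta=1$, the non-emptiness and dimension of $X_\mu(\delta)$ were obtained by Kottwitz--Viehmann \cite{KV}, Bouthier \cite{Bo} and Chi \cite{Ch1}. Mixed characteristic and more general groups were treated by Chi \cite{Ch2}, where Artin conductors appear, and by He \cite{He1}. These dimension formulas exclude small residue characteristics.

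The case $\theta=1$ of Theorem B is a conjecture of Chi \cite{Ch1}. It was proved by He \cite{He2} for integral Newton points and by Shimada \cite{Sh} in general, and we use Shimada's theorem. If $\tau$ is replaced by the Frobenius, one gets affine Deligne--Lusztig varieties. There the analogue of Theorem B is the Chen--Zhu conjecture, proved by Zhou--Zhu \cite{ZZ} and Nie \cite{Nie}. To our knowledge, neither Theorem A nor Theorem B was known for $\vartheta\ne1$.

\subsection{Some features of the method}
The untwisted dimension formulas rest on the regular locus of an affine Springer fiber, which is homogeneous under the centralizer. This homogeneity fails for $e>1$ (Remark \ref{r:ex}). Moreover, if $p$ divides the order of $\vartheta$, the twist cannot be removed by a topological Jordan decomposition.

We work instead with a twisted characteristic polynomial $\chi$, which depends on $\mu$. It maps $\Gsc(\Ok_{\breve E})$ to a free $\Ok_L$-module $\fc(\Ok_L)$ of rank $r=\dim S_\delta$.

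\begin{thmC}[Proposition \ref{p:key}, Theorem \ref{t:main}]
For every $m\ge1$, each fiber of
$$\chi:\Gsc(\Ok_{\breve E}/\pi^m)\longrightarrow\fc(\Ok_L/\pi^m)$$
is non-empty of pure codimension $mr$. Let $\delta$ be regular, and let $X$ be a non-empty intersection of $X_\mu(\delta)$ with a connected component of the affine Grassmannian. For large $m$, the fiber attached to $X$ in \S\ref{ss:trunc} has exactly $|S_\delta(L)\backslash\Stop(X)|$ irreducible components.
\end{thmC}

In the untwisted Lie algebra case, such statements are due to Eisenbud--Frenkel \cite[Appendix]{Mu} in characteristic zero. Their relation to affine Springer fibers is used by Bouthier--Kazhdan--Varshavsky \cite{BKV}. We prove the first assertion by parametrizing $\Gsc$ by a long product of twisted Steinberg cross-sections \cite{St1,Sp1}. In these coordinates the leading terms of $\chi$ are monomials in disjoint sets of variables. Related uses of leading terms occur in Knutson's work on Bott--Samelson coordinates \cite{Kn} and in the study of the $p$-curvature of opers \cite{BT}.

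Two questions remain open. We do not prove that $X_\mu(\delta)$ is equidimensional. Outside the setting of Theorem B, we also have no closed formula for the number of components in Theorem C.

\subsection{Overview of the proof}
We compute one stable twisted orbital integral in two ways over unramified extensions of $F$ of growing degree $s$. First, it counts points of $X$ modulo the centralizer, so it grows like $|S_\delta(L)\backslash\Stop(X)|\,q^{s\dim X}$. This use of the Lang--Weil estimate follows Tsai \cite{Ts} and Zhou--Zhu \cite[\S4]{ZZ}. Second, up to a Jacobian it is the volume of a fiber of $\chi$, as in \cite[\S3]{FLN} for the untwisted case. By the first assertion of Theorem C, this volume tends to a positive integer. The dimension can therefore be read off from the Jacobian.

For Theorem B we compare leading terms on the two sides of the twisted fundamental lemma. This is the technique that \cite{ZZ} applies to the base change fundamental lemma.

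\subsection{Organization of the paper}
In \S\ref{s:prelim} we construct $\chi$ and compute the Jacobian. The two point counts are in \S\ref{s:count}. In \S\ref{s:main} we state the key estimate on the fibers of $\chi$ and deduce the theorems from it. The estimate is proved in \S\ref{s:key}.

\subsection{Notations and conventions}
We replace all varieties over $k$ by their perfections; see \cite{Zhu,BS} for affine Grassmannians in mixed characteristic. The $\Ok_L/\pi^m$-points of an $\Ok_L$-scheme are viewed as a variety over $k$ through the Greenberg functor. We write $\nu\le\nu'$ if $\nu'-\nu$ is a non-negative rational combination of positive coroots.

Let $\sigma$ be the Frobenius of $L/F$, and let $F_s\subset L$ be the extension of degree $s$, with valuation ring $\Ok_s$. Replacing $F$ by some $F_s$ changes none of the varieties or invariants above. We call this \emph{enlarging $F$}. Asymptotic statements are for $s\to\infty$, after $F$ has been enlarged.

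\section{Notations and preliminaries}\label{s:prelim}

\subsection{Reduction to the simply connected group}\label{ss:red}
Put $\cK=\Res_{\Ok_E/\Ok_F}\Gsc$ and $\bK=\cK(\Ok_L)$. Each connected component of $G(\breve E)/K$ is the translate of $\bG(L)/\bK$ by some $\varpi^\lambda$ with $\lambda\in X_*(T)$. It can meet $X_\mu(\delta)$ only if $\varpi^{-\lambda}\delta\vartheta(\varpi^\lambda)$ has the same image as $\mu$ in $\pi_1(G)$. Such a $\lambda$ exists if and only if $\kappa(\delta)=\mu^\natural$.

Fix such a $\lambda$, and let $w_0$ be the longest element of the Weyl group. Since $G(E)$ is the product of the image of $\Gsc(E)$ and $T(E)$, we can write
$$\varpi^{-\lambda}\delta\vartheta(\varpi^\lambda)=bt,\qquad b\in\Gsc(E),\quad t\in\varpi^{w_0\mu}T(\Ok_E).$$
Set $\eta=\Ad(t)\vartheta$ and $C=\bK\,\eta(\bK)$. We have $KtK=\bK\,T(\Ok_{\breve E})\,t\,\bK$, and the preimage of $T(\Ok_{\breve E})$ in $\bG(L)$ lies in $\bK$. So for $y\in\bG(L)$ we have $yt\in K\varpi^\mu K$ if and only if $y\in C$. The part of $X_\mu(\delta)$ in the chosen component is therefore isomorphic to
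\begin{equation}\label{e:X}
X=\{g\bK\in\bG(L)/\bK\mid g^{-1}b\,\eta(g)\in C\}.
\end{equation}
The $\eta$-centralizer $S$ of $b$ is identified with $S_\delta$ by conjugation by $\varpi^\lambda$.

\subsection{The twisted characteristic polynomial}\label{ss:chi}
Let $\alpha_i$ and $\omega_i$ ($i\in I$) be the simple roots and fundamental weights of $\Gsc$. Let $V_i$ be the Weyl module over $\Z$ of highest weight $\omega_i$, with highest weight vector $v_i$. Then $\theta$ acts on $\bigoplus_iV_i$, compatibly with its action on $\Gsc$, so that $\theta v_i=v_{\theta i}$. Let $t^\flat$ act on the $\lambda$-weight space of $V_i\otimes\Ok_E$ by $(\lambda-\omega_i)(t)$. This scalar is integral because $w_0\mu$ is antidominant. The $\tau$-semilinear operator
$$A=t^\flat\theta\tau$$
preserves $\bigoplus_iV_i\otimes\Ok_E$ and satisfies $Ag=\eta(g)A$.

Let $d_i$ be the size of the $\theta$-orbit of $i$, let $n_i=\mathrm{lcm}(d_i,e)$, and let $E_i\subset E$ be the fixed field of $\tau^{d_i}$. Thus $[E:E_i]=n_i/d_i$. Define
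$$\chi_i(g)=\tr\big((gA)^{n_i}\mid V_i\otimes E\big).$$
The operator $(gA)^{n_i}$ is linear and commutes with the $\tau^{d_i}$-semilinear bijection $(gA)^{d_i}$, so its trace lies in $E_i$. The same holds for points with values in any flat $\Ok_F$-algebra. Let $I_0\subset I$ be a set of representatives of the $\theta$-orbits. We obtain a morphism
$$\chi=(\chi_i)_{i\in I_0}:\cK\longrightarrow\fc:=\prod_{i\in I_0}\Res_{\Ok_{E_i}/\Ok_F}\A^1 .$$
The target is an affine space of relative dimension $r=\sum_{i\in I_0}[E_i:F]$. On the generic fiber, $\chi$ is invariant under $\eta$-conjugation. In particular
\begin{equation}\label{e:cyc}
\chi(k_1\eta(k_2))=\chi(k_2k_1).
\end{equation}
We put $a=\chi(b)\in\fc(F)$.

\begin{lem}\label{l:mazur}
If $X\neq\emptyset$, then $\nu_\delta\le\mu^\diamond$. If $\nu_\delta\le\mu^\diamond$, then $a\in\fc(\Ok_F)$.
\end{lem}
\begin{proof}
Since $\kappa(\delta)=\mu^\natural$, the difference $\mu^\diamond-\nu_\delta$ lies in the rational span of the coroots. The eigenvalues of $(bA)^n$ on $V_i\otimes E$ have $\varpi$-adic valuations
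$$n\pr{\lambda,\nu_\delta}-n\pr{\omega_i,w_0\mu^\diamond},$$
where $\lambda$ runs over the weights of $V_i$. The smallest of these is $n\pr{-w_0\omega_i,\mu^\diamond-\nu_\delta}$. So $\nu_\delta\le\mu^\diamond$ if and only if all these eigenvalues are integral for all $i$. In that case the traces $\chi_i(b)$ are integral. If $X\neq\emptyset$, then $b$ is $\eta$-conjugate to an element of $C$, hence to an element of $\bK$. Then $bA$ preserves a lattice, and the eigenvalues are integral.
\end{proof}

\subsection{Regular fibers}\label{ss:regular}
Over $\overline F$, the group $\bG$ is a product of $e$ copies of $\Gsc$, and $\vartheta$ is a pinned automorphism of it. The $\vartheta$-orbits $o$ of simple roots of $\bG$ correspond to pairs consisting of $i\in I_0$ and an $F$-embedding $E_i\to\overline F$. Let $\chi_o$ be the corresponding coordinate of $\chi$, and let $\omega_o$ be the sum of the fundamental weights in $o$. Choose $t_1\in\bT(\overline F)$ with $\Ad(t_1)=\Ad(t)$. Then
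\begin{equation}\label{e:f}
\chi_o(g)=\omega_o(t_1)^{-1}f_o(gt_1),
\end{equation}
where $f_o(y)$ is the trace of $(y\vartheta)^{|o|}$ on a fundamental Weyl module belonging to $o$. The map $g\mapsto gt_1$ turns $\eta$-conjugation into $\vartheta$-conjugation.

We recall some standard facts on pinned automorphisms; see \cite[\S\S1.1, 1.3]{KS} and \cite{Sp2}. Let $\mathbf W$ be the Weyl group of $\bG$. Each element of $\mathbf W^\vartheta$ has a $\vartheta$-fixed representative. Since $\vartheta$ permutes a basis of $X_*(\bT)$, the group scheme $\bT^\vartheta$ is a torus of dimension $r$. The torus $\bT_\vartheta=\bT/(1-\vartheta)\bT$ has character group $P=X^*(\bT)^\vartheta$. This is the weight lattice of a reduced root system $\Psi$ with Weyl group $\mathbf W^\vartheta$ and fundamental weights $\omega_o$. For $x\in\bT$ one has
\begin{equation}\label{e:D}
\det\big(1-\Ad(x)\vartheta\mid\Lie\bG/\Lie\bT\big)=\prod_{\beta\in\Psi}(1-\beta(x))=\pm\mathcal D(x)^2,
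\end{equation}
where $\mathcal D\in\Z[P]$ is the Weyl denominator of $\Psi$. Indeed, a $\vartheta$-orbit of roots with sum $\beta$ contributes $1-\beta(x)$, and $\beta\in\Psi$. The only exception is in twisted type $A_{2l}$. There two orbits can have the same sum $\beta$; together they contribute $(1-\beta(x))(1+\beta(x))$, and $2\beta\in\Psi$.

The restriction of $f_o$ to $\bT$ is an element of $\Z[P]^{\mathbf W^\vartheta}$ whose unique maximal term is $e^{\omega_o}$. So these restrictions generate the ring of invariants \cite[VI, \S3.4]{Bou}. Their Jacobian with respect to the $d\log\omega_o$ is anti-invariant and has the same maximal term as $\mathcal D$. Hence
\begin{equation}\label{e:jac}
\textstyle\bigwedge_o df_o=\mathcal D\cdot\bigwedge_o d\log\omega_o\qquad\text{on }\bT_\vartheta .
\end{equation}
These identities hold over $\Z$, and so in every characteristic.

From now on $\delta$ is regular. Then $bt_1$ is $\vartheta$-conjugate to some $x_0\in\bT(\overline F)$ with $D(\delta)=\pm\mathcal D(x_0)^2\ne0$. As \eqref{e:D} is $\mathbf W^\vartheta$-invariant, this value depends only on $a$.

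\begin{lem}\label{l:orbit}
The group $S$ is a torus of dimension $r$. The morphism $\chi:\bG\to\fc_F$ is smooth along $Z=\chi^{-1}(a)$, and the orbit map $\bG\to Z$, $g\mapsto g^{-1}b\eta(g)$, is an $S$-torsor.
\end{lem}
\begin{proof}
We work over $\overline F$, with $x_0$, $\vartheta$ and $f=(f_o)$ in place of $b$, $\eta$ and $\chi$.

Suppose that $f(y)=f(x_0)$. The automorphism $\Ad(y)\vartheta$ preserves a Borel subgroup \cite[7.2]{St2}. So we may assume that $y=ux$, with $x\in\bT$ and $u$ in the standard maximal unipotent subgroup $\mathbf U$. Then $f(x)=f(x_0)$, so the images of $x$ and $x_0$ in $\bT_\vartheta$ are conjugate under $\mathbf W^\vartheta$. Hence $x$ is $\vartheta$-conjugate to $x_0$, and $\mathcal D(x)\neq0$. By \eqref{e:D}, the operator $1-\Ad(x)\vartheta$ is invertible on each graded piece of the height filtration of $\mathbf U$. Thus $ux$ is $\vartheta$-conjugate to $x$. This shows that the fiber is a single orbit. By \eqref{e:jac}, $f$ is smooth at $x_0$, and so along the whole fiber.

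The stabilizer of $x_0$ contains $\bT^\vartheta$, and by \eqref{e:D} it has the same Lie algebra. So it is smooth with identity component $\bT^\vartheta$. It normalizes $\bT$, which is the centralizer of $\bT^\vartheta$. Its image in $\mathbf W$ lies in $\mathbf W^\vartheta$ and fixes the image of $x_0$ in $\bT_\vartheta$. The map $f:\bT_\vartheta\to\A^r$ is \'etale at that point, so this image is trivial. Hence the stabilizer is $\bT^\vartheta$. The orbit map is now smooth and surjective, and the lemma follows.
\end{proof}

\subsection{Volume forms}
Let $\omega$, $\omega_\fc$ and $\omega_S$ generate the $\Ok_F$-modules of invariant top forms on $\cK$, on $\fc$, and on the N\'eron model of $S$, respectively. The quotient forms $\omega/\omega_\fc$ and $\omega/\omega_S$ on $Z\cong S\backslash\bG$ are both $\bG$-invariant. So
$$\omega/\omega_\fc=J\cdot\omega/\omega_S\qquad\text{for some }J\in F^\times.$$

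\begin{prop}\label{p:J}
We have $v(J)=-\pr{\rho,\mu}+\frac12\big(v(D(\delta))-c(\delta)\big)$.
\end{prop}
\begin{proof}
Over $\overline F$, let $\omega_S^{\mathrm{can}}$ be the wedge product of the logarithmic differentials of a basis of $X^*(S)$. The theorem of Chai--Yu and de Shalit \cite{CY} states that
$$v(\omega_S^{\mathrm{can}}/\omega_S)=\tfrac12\Art(S).$$

The differential of the orbit map at $x_0$ is $\Ad(x_0)\vartheta-1$. On the sum of the root spaces its determinant is $\pm D(\delta)$. On $\Lie\bT$ it is obtained by base change from the exact sequence of free abelian groups
$$0\to X_*(\bT)^\vartheta\to X_*(\bT)\xrightarrow{\ \vartheta-1\ }X_*(\bT)\to X_*(\bT)_\vartheta\to0,$$
whose determinant with respect to integral bases is $\pm1$. By \eqref{e:jac} and \eqref{e:D}, it follows that
$$\textstyle\omega\big/\bigwedge_o df_o=\pm D(\delta)\mathcal D(x_0)^{-1}\cdot\omega/\omega_S^{\mathrm{can}}=\pm\mathcal D(x_0)\cdot\omega/\omega_S^{\mathrm{can}}.$$

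By \eqref{e:f}, $\bigwedge_o df_o=\prod_o\omega_o(t_1)\cdot\bigwedge_o d\chi_o$. The square of $\prod_o\omega_o(t_1)$ is $N_{E/F}((2\rho)(t))$, which has valuation $-\pr{2\rho,\mu}$. Next, $\bigwedge_od\chi_o=\Delta\,\omega_\fc$, where $\Delta^2$ generates the product of the discriminants of the $E_i/F$. The lattice $X_*(\bT^\vartheta)$ is the permutation module on the orbits $o$. So the conductor-discriminant formula gives $v(\Delta)=\frac12\Art(\bT^\vartheta)$. Altogether
$$\textstyle J=\pm\prod_o\omega_o(t_1)\cdot\Delta\cdot\mathcal D(x_0)\cdot\omega_S/\omega_S^{\mathrm{can}},$$
and the proposition follows on taking valuations.
\end{proof}

\section{Counting points}\label{s:count}

\subsection{Stable twisted orbital integrals}
Let $S^0$ be the connected N\'eron model of $S$, and put $\bK_s=\cK(\Ok_s)$. The stabilizer $S_{b'}$ of any $b'\in Z(F_s)$ is canonically isomorphic to $S_{F_s}$. We give $\bK_s$ and $S^0(\Ok_s)$ volume $1$, and define
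$$SO_s=\sum_{b'}\int_{S_{b'}(F_s)\backslash\bG(F_s)}1_C\big(g^{-1}b'\eta(g)\big)\,dg .$$
Here $b'$ runs over representatives of the $\bG(F_s)$-orbits in $Z(F_s)$. The following is a stable variant of the count in \cite[\S4.2]{ZZ}; compare \cite[\S8.2]{Ngo}.

\begin{prop}\label{p:count}
Suppose that $X\ne\emptyset$. Then $\dim X$ and $N=|S(L)\backslash\Stop(X)|$ are finite, and
$$SO_s=(N+o(1))\,q^{s\dim X}.$$
\end{prop}
\begin{proof}
Let $\Pi=S(L)/S^0(\Ok_L)$, a finitely generated abelian group. Let $\Lambda\subset S(L)$ consist of the values at $\pi$ of the $L$-rational cocharacters of $S$. It embeds in $\Pi$ with finite index, and it acts freely on the affine Grassmannian. A bounded set meets only finitely many of its $\Lambda$-translates. Enlarge $F$ so that $\Lambda\subset S(F)$ and $S(F)\to\Pi$ is surjective.

\emph{Step 1: $X$ is bounded modulo $\Lambda$.} Let $L'/L$ be a finite Galois extension splitting $S$. Over $L'$, the torsor $\bG\to Z$ is trivial on the members of a finite cover of $Z$ by principal open sets. Since $Z$ is closed in $\bG$, the set $C\cap Z(L)$ is bounded in $Z$. It is therefore a union of bounded subsets of these open sets. Hence every $g$ with $g\bK\in X$ can be written as $g=xg'$, with $x\in S(L')$ and with $g'$ in a fixed bounded set. For $\gamma\in\Gal(L'/L)$, the element $\gamma(x)^{-1}x=\gamma(g')g'^{-1}$ is bounded. So the valuation vector of $x$ lies within bounded distance of the Galois invariants in $X_*(S)\otimes\mathbb R$, in which $\Lambda$ is a lattice. This proves the claim.

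It follows that $\dim X$ is finite. It also follows that the irreducible components of $X$ are bounded, that they form finitely many $\Lambda$-orbits, and that each meets only finitely many others. Each component is stable under the connected group $S^0(\Ok_L)$. Thus $\Pi$ acts on $\Stop(X)$, with finite stabilizers. Enlarge $F$ so that all components are defined over $\mathbb F_q$.

\emph{Step 2: rational orbits.} We represent elements of $\Pi$ by elements $j\in S(F)$. Since $H^1(L,S)=0$, every $b'\in Z(F_s)$ has the form $h^{-1}b\eta(h)$ with $h\in\bG(L)$. Then $h\sigma^s(h)^{-1}\in S(L)$. By Lang's theorem for $S^0$, its class $j\in\Pi$ is a complete invariant of the $\bG(F_s)$-orbit of $b'$, and we may arrange that $j\sigma^s(h)=h$. By Lang's theorem for $\cK$, multiplication by $h$ identifies
$$\{g\in\bG(F_s)/\bK_s\mid g^{-1}b'\eta(g)\in C\}$$
with the fixed point set $X^{j\sigma^s}$.

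Conversely, suppose that $j\sigma^s$ has a fixed point in $X$. Lang's theorem gives a representative $h$ with $j\sigma^s(h)=h$, so $j$ comes from some $b'$. The point is defined over a finite field, so a power of $j$ fixes it. Hence $j$ is torsion in $\Pi$. Since $\Lambda\backslash S(F_s)$ has volume $[\Pi:\Lambda]$, we obtain
$$SO_s=[\Pi:\Lambda]^{-1}\sum_{j\in\Pi_{\mathrm{tors}}}|\Lambda\backslash X^{j\sigma^s}|.$$

\emph{Step 3: the estimate.} A torsion class $j$ acts with finite order on every bounded subvariety that it preserves. We apply the Lang--Weil estimate to $j\sigma^s$, in the form given by the trace formula and Deligne's bounds \cite{De}. A top-dimensional component $Y$ with $jY=Y$ contains $(1+o(1))q^{s\dim X}$ fixed points. The points on lower-dimensional components, or on two components, contribute $o(q^{s\dim X})$ modulo $\Lambda$. Hence
$$q^{-s\dim X}SO_s\longrightarrow[\Pi:\Lambda]^{-1}\sum_{Y\in\Lambda\backslash\Stop(X)}|\Stab_\Pi(Y)|.$$
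The $\Pi$-orbit of $Y$ consists of $[\Pi:\Lambda]/|\Stab_\Pi(Y)|$ orbits of $\Lambda$. So the limit is $N$.
\end{proof}

\begin{rem}\label{r:general}
The proof does not use that $\bG$ is simply connected. It only needs a closed twisted class whose stabilizer is a torus. In the setting of Theorem B it therefore applies to $G$ itself, with $\eta=\theta$, $b=\delta$, $C=K\varpi^\mu K$ and $S=G_\delta$. If the variety is empty, the integral is zero.
\end{rem}

\subsection{Truncated fibers}\label{ss:trunc}
Assume that $a\in\fc(\Ok_F)$, and put
$$Z_m=\{g\in\cK(\Ok_L/\pi^m)\mid\chi(g)\equiv a \bmod \pi^m\}.$$

\begin{prop}\label{p:trunc}
The following hold for every sufficiently large $m$.
\begin{enumerate}
\item If $Z_m\neq\emptyset$, then $X\neq\emptyset$.
\item $SO_s=(1+o(1))\,q^{s(\pr{2\rho,\mu}+v(J))}\cdot q^{-sm(\dim\bG-r)}\,|Z_m(\mathbb F_{q^s})|$.
\end{enumerate}
\end{prop}
\begin{proof}
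Consider the ideal of $\Ok_F[\cK]$ generated by the coordinates of $\chi-a$ and the $r\times r$ minors of $d\chi$. By Lemma \ref{l:orbit} it contains some power $\pi^l$. We show that any $m\ge2l+1$ works.

Let $g\in\bK_s$ satisfy $\chi(g)\equiv a\bmod\pi^{l+1}$. The image $R$ of $d\chi_g$ then contains $\pi^l\fc(\Ok_s)$. In formal coordinates at $g$ we have
$$\chi(g+\pi^{l+1}y)=\chi(g)+\pi^{l+1}\big(d\chi_g(y)+\pi\,\psi(y)\big),$$
where $\psi$ is a restricted power series with coefficients in $R$. By Hensel's lemma, $\chi$ maps this ball onto $\chi(g)+\pi^{l+1}R$, and sends Haar measure to a multiple of Haar measure. This coset is stable under translation by $\pi^m\fc(\Ok_s)$.

In particular, if $\chi(g)\equiv a\bmod\pi^m$, then $\bK_s$ meets $Z(F_s)$. Since $Z(L)$ is a single $\bG(L)$-orbit and $\bK\subset C$, this proves (1).

It also follows that the push-forward under $\chi$ of the measure $|\omega|$ on $\bK_s$ has constant density on $a+\pi^m\fc(\Ok_s)$. This density equals $q^{-sm(\dim\bG-r)}|Z_m(\mathbb F_{q^s})|$. Put $C_s=C\cap\bG(F_s)=\bK_s\eta(\bK_s)$. By \eqref{e:cyc}, the normalized Haar measures on $C_s$ and $\bK_s$ have the same push-forward. Therefore
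$$\int_{Z(F_s)\cap C_s}|\omega/\omega_\fc|=\frac{\vol C_s}{\vol\bK_s}\;q^{-sm(\dim\bG-r)}|Z_m(\mathbb F_{q^s})|.$$
By the definition of $J$, the left side equals
$$q^{-sv(J)}\,\frac{\vol(\bK_s,|\omega|)}{\vol(S^0(\Ok_s),|\omega_S|)}\,SO_s.$$
Both volumes in this fraction are $1+o(1)$, because $\cK$ and $S^0$ are smooth with connected special fibers. Finally, $\vol C_s/\vol\bK_s$ is the number of $\mathbb F_{q^s}$-points of the Schubert cell of $\mu$, which is $(1+o(1))q^{s\pr{2\rho,\mu}}$.
\end{proof}

\section{The main result}\label{s:main}

\subsection{Non-emptiness and dimension}
The remaining input is the following statement, which we prove in \S\ref{s:key}.

\begin{prop}[Key estimate]\label{p:key}
For every $m\geq1$, each fiber of $\chi:\cK(\Ok_L/\pi^m)\to\fc(\Ok_L/\pi^m)$ is non-empty and of pure dimension $m(\dim\bG-r)$.
\end{prop}

\begin{thm}\label{t:main}
Theorem A holds. Moreover, if the variety $X$ of \eqref{e:X} is non-empty, then for large $m$ the number of irreducible components of $Z_m$ is $|S(L)\backslash\Stop(X)|$.
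\end{thm}
\begin{proof}
The two conditions are necessary by \S\ref{ss:red} and Lemma \ref{l:mazur}. Assume that they hold. Then $X_\mu(\delta)$ is the disjoint union of a non-empty family of varieties $X$ as in \eqref{e:X}. For each of them $a$ is integral, by Lemma \ref{l:mazur}. So $X\neq\emptyset$, by Propositions \ref{p:key} and \ref{p:trunc}(1).

Fix a large $m$, and let $N'\ge1$ be the number of irreducible components of $Z_m$. Enlarge $F$ so that they are all defined over $\mathbb F_q$. Proposition \ref{p:key} and the Lang--Weil estimate give
$$|Z_m(\mathbb F_{q^s})|=(N'+o(1))\,q^{sm(\dim\bG-r)}.$$
Comparing Propositions \ref{p:count} and \ref{p:trunc}(2), we find
$$(N+o(1))\,q^{s\dim X}=(N'+o(1))\,q^{s(\pr{2\rho,\mu}+v(J))}.$$
Hence $N=N'$ and $\dim X=\pr{2\rho,\mu}+v(J)$. Now apply Proposition \ref{p:J}.
\end{proof}

\subsection{Ramified base change}
For $\gamma\in G(F)$, let $Y_\mu(\gamma)\subset G(L)/G(\Ok_L)$ be the untwisted variety, defined with $E=F$ and $\theta=1$.

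\begin{cor}\label{c:bc}
Suppose that $\theta=1$ and that $G$ has simply connected derived group. Let $\gamma\in G(F)$ be regular semisimple and geometrically conjugate to $\delta\tau(\delta)\cdots\tau^{e-1}(\delta)$. Then $X_\mu(\delta)$ is non-empty if and only if $Y_\mu(\gamma)$ is, and the two varieties have the same dimension.
\end{cor}
\begin{proof}
The group $\pi_1(G)$ is detected by characters of $G$, and $N_{E/F}(\varpi)$ is a uniformizer of $F$. Hence $\kappa(\delta)=\kappa(\gamma)$. The equality $\nu_\delta=\nu_\gamma$ holds by definition. Over $\overline F$, the automorphism $\tau$ permutes the $e$ factors of $\bG$ cyclically. So $\delta$ is regular, $D(\delta)=D(\gamma)$, and $S_\delta\cong S_\gamma$; see \cite[\S5]{Ko}. The torus $\bT^\tau$ is split. The claim follows from Theorem A, applied to both varieties.
\end{proof}

\begin{rem}\label{r:ex}
The number of orbits of components does change under base change. Take $G=\mathrm{SL}_2$, $\mu=0$ and $\delta=\mathrm{diag}(u,u^{-1})$, where $u$ is a unit with $N_{E/F}(u)^2\not\equiv1\bmod\pi$. A point of $X_0(\delta)$ is fixed by the norm of $\delta$, so it lies in the standard apartment. Hence $X_0(\delta)=X_*(T)\cong\Z$. The centralizer $L^\times$ acts through $e\Z$, so it has $e$ orbits.
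\end{rem}

\subsection{Irreducible components}\label{ss:comp}
Assume the hypotheses of Theorem B, and take $\varpi=\pi$. Since $T^\theta$ is connected, $X_*(T)_\theta$ is torsion-free and $\widehat T^\theta$ is a torus. Let $H$ be the split group with dual group $\widehat H=(\widehat G^\theta)^0$. It is the principal twisted endoscopic group of $(G,\theta)$, and its cocharacter lattice is $X_*(T)_\theta$. The element $\delta$ has a strongly regular norm $\gamma\in H(F)$, and there is a canonical isogeny $G_\delta\to H_\gamma$; see \cite[\S3]{KS} and \cite[\S4]{Ko}. In particular $c(\delta)=c(\gamma)$.

Let $\lambda_\delta$ be the smallest dominant cocharacter of $H$ that has image $\kappa(\gamma)$ in $\pi_1(H)$ and is $\ge\nu_\gamma$. It exists by \cite[\S3.2]{Sh}. We use two known results.

\begin{enumerate}
\item[(a)] \emph{Shimada's theorem} \cite{Sh}. Suppose that $p$ is prime to the order of the Weyl group of $H$. For every dominant $\lambda$, the number of $H_\gamma(L)$-orbits on $\Stop(Y^H_\lambda(\gamma))$ is $\dim V^{\widehat H}_\lambda(\lambda_\delta)$. Both numbers are zero if the variety is empty.
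\item[(b)] \emph{The twisted fundamental lemma} \cite{Ngo,Wa,LMW,LW}. Suppose that $p$ is large. Let $f$ be in the spherical Hecke algebra of $G(F_s)$. Let $f^H$ be the spherical function on $H(F_s)$ whose Satake transform is the restriction to $\widehat H$ of that of $f$. Then
$$|D(\delta)|_{F_s}^{1/2}\,SO_{\delta,s}(f)=\zeta_s\,|D(\gamma)|_{F_s}^{1/2}\,SO_{\gamma,s}(f^H),\qquad|\zeta_s|=1.$$
\end{enumerate}
In (b), the integrals are defined as in \S\ref{s:count}, with $f$ or $f^H$ in place of $1_C$. The number $\zeta_s^{-1}$ is the transfer factor, which for the principal datum is constant on the stable class of $\delta$. Our measures on the two centralizers are compatible, because the isogeny between them has degree prime to $p$.

\begin{thm}\label{t:comp}
Theorem B holds.
\end{thm}
\begin{proof}
Let $f_\mu$ be $q^{-s\pr{\rho,\mu}}$ times the characteristic function of $G(\Ok_s)\pi^\mu G(\Ok_s)$. Define functions $h_\lambda$ on $H(F_s)$ in the same way, using the half sum of the positive roots of $H$. By the Kato--Lusztig formula \cite{Ka}, for either group the transition matrix between these functions and the irreducible characters is unitriangular. Its off-diagonal entries are polynomials in $q^{-s}$ without constant term. Write $V_\mu|_{\widehat H}=\bigoplus_\lambda(V_\lambda^{\widehat H})^{\oplus m_\lambda}$. Then
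$$f_\mu^H=\sum_\lambda\big(m_\lambda+O(q^{-s})\big)\,h_\lambda,$$
where $\lambda$ runs over a finite set that does not depend on $s$.

Put $N=|G_\delta(L)\backslash\Stop(X_\mu(\delta))|$. Theorem A and Remark \ref{r:general} give
$$|D(\delta)|_{F_s}^{1/2}\,SO_{\delta,s}(f_\mu)=(N+o(1))\,q^{-sc(\delta)/2}.$$
The same results for $H$, together with (a), give
$$|D(\gamma)|_{F_s}^{1/2}\,SO_{\gamma,s}(h_\lambda)=\big(\dim V^{\widehat H}_\lambda(\lambda_\delta)+o(1)\big)\,q^{-sc(\gamma)/2}.$$
Substitute these in (b), take absolute values, and use $c(\delta)=c(\gamma)$. Letting $s\to\infty$, we get $N=\sum_\lambda m_\lambda\dim V^{\widehat H}_\lambda(\lambda_\delta)=\dim V_\mu(\lambda_\delta)$.
\end{proof}

\section{Proof of the key estimate}\label{s:key}

In this section we write $G$ for $\Gsc$, and $T$ for its maximal torus. We may assume that $G\neq1$.

\subsection{Twisted Coxeter elements}
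Order $I_0$ as $\{1,\dots,R\}$. Let $x_\alpha$ denote the root homomorphisms. Let $\dot s_i$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the map $\mathrm{SL}_2\to G$ attached to $\alpha_i$. Put
$$w=s_1\cdots s_R,\qquad\varphi=w\theta,\qquad\beta_i=s_1\cdots s_{i-1}\alpha_i .$$
The $\beta_i$ are the positive roots that $w^{-1}$ makes negative. The following properties of twisted Coxeter elements are essentially contained in \cite[\S7]{Sp1}.

\begin{lem}\label{l:cox}
\leavevmode
\begin{enumerate}
\item Every root has the form $\varphi^l\beta_i$ with $l\ge0$ and $i\in I_0$.
\item There is $y\in X_*(T)$ such that $\xi=y-\varphi^{-1}y$ is a positive multiple of $2\rho^\vee$. The integers $\ell_i=\pr{\beta_i,y}$ are then positive.
\end{enumerate}
\end{lem}
\begin{proof}
For any $y$ we have $y-w^{-1}y=\sum_{i\in I_0}\pr{\beta_i,y}\alpha_i^\vee$. Let $\Omega_i$ be the sum of the $\theta$-orbit of $\omega_i$. It is $\theta$-invariant, so
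\begin{equation}\label{e:cox}
\pr{\Omega_i,y-\varphi^{-1}y}=\pr{\beta_i,y}.
\end{equation}
Suppose that $\varphi y=y$. Then all $\pr{\beta_i,y}$ vanish, and by induction so do the $\pr{\alpha_i,y}$ for $i\in I_0$. Hence $wy=y$ and $\theta y=y$, which forces $y=0$. Thus $1-\varphi^{-1}$ is invertible over $\Q$, and (2) follows from \eqref{e:cox}.

It also follows that each $\varphi$-orbit of roots has sum zero. So it contains a positive root $\beta$ such that $\varphi^{-1}\beta$ is negative. Then $w^{-1}\beta$ is negative, which proves (1).
\end{proof}

Consider the cross-section
$$\Sigma(z)=x_{\alpha_1}(z_1)\dot s_1\cdots x_{\alpha_R}(z_R)\dot s_R,\qquad z\in\A^R.$$
Let $\mathbb G_m$ act on $\A^R$ by $u\cdot z=(u^{\ell_i}z_i)_i$. Moving $y(u)$ through the product gives $y(u)\Sigma(z)=\Sigma(u\cdot z)\,(w^{-1}y)(u)$. In $G\rtimes\pr\theta$ this becomes
\begin{equation}\label{e:scale}
\Sigma(u\cdot z)\,\theta=y(u)\;\Sigma(z)\,\theta\,\xi(u)\;y(u)^{-1}.
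\end{equation}

\subsection{Coordinates on the group}
For $M\equiv1\bmod d$ and $\bz=(z^1,\dots,z^M)\in(\A^R)^M$, put
$$\Phi(\bz)=\Sigma(z^1)\,\theta\,\Sigma(z^2)\,\theta\cdots\theta\,\Sigma(z^M).$$
This element lies in $G$, because $\theta^{M-1}=1$.

\begin{lem}\label{l:smooth}
For each $g\in G(k)$ there exist $M$ and $\bz\in k^{RM}$ such that $\Phi(\bz)=g$ and $\Phi$ is smooth at $\bz$.
\end{lem}
\begin{proof}
Let $\dot w=\Sigma(0)$. The element $\dot w\theta$ has finite order, and we take $M\equiv1$ modulo that order. Moving all the $\dot s_i$ and $\theta$ to the right gives
$$\Phi(\bz)=\Big(\prod_{l=1}^M\prod_{i=1}^Rx_{\varphi^{l-1}\beta_i}(\pm z^l_i)\Big)\dot w .$$
The sequence of roots in this product is periodic, and it contains every root by Lemma \ref{l:cox}(1). For large $M$ it therefore contains any given finite sequence of roots as a subsequence. We may set the remaining variables to zero. So it suffices to find some product of root subgroups whose multiplication map is smooth at a point over $g\dot w^{-1}$.

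Start with the factors $x_\alpha(0)$ for all roots $\alpha$, followed by the triples $x_{-\alpha}(1)x_\alpha(0)x_{-\alpha}(-1)$ for all simple roots $\alpha$. Their product is $1$. At this point, the image of the differential contains all root spaces and the differentials of all simple coroots. These span $\Lie G$, since $G$ is simply connected. Now append any expression of $g\dot w^{-1}$ as a product of root elements.
\end{proof}

\subsection{Leading terms}
We let the variables $z^l_i$ take values in $\Ok_{\breve E}$, and let $u\in\Ok_L^\times$ act diagonally on $\bz$. Write $v_E=ev$ for the normalized valuation of $\breve E$.

\begin{lem}\label{l:lead}
For each $i\in I_0$ there are an integer $N_i>0$ and a morphism of $\Ok_F$-schemes
$$Q_i:\Res_{\Ok_E/\Ok_F}\A^{RM}\times\A^1\longrightarrow\Res_{\Ok_{E_i}/\Ok_F}\A^1$$
such that
$$\chi_i(\Phi(u\cdot\bz))=u^{N_i}Q_i(\bz,u^{-1}),\qquad v\big(Q_i(\bz,0)\big)=\frac1{[E_i:F]}\sum_{l=1}^Mv_E(z_i^l).$$
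\end{lem}
\begin{proof}
Put $A'=\theta^{-1}A$. This $\tau$-semilinear operator preserves every weight space and fixes every highest weight vector $v_j$. It commutes with $T(\Ok_L)$. Since $\Phi(\bz)A=\prod_l(\Sigma(z^l)\theta)\cdot A'$, formula \eqref{e:scale} gives
$$\Phi(u\cdot\bz)A=y(u)\Big(\prod_{l=1}^M\Sigma(z^l)\,\theta\,\xi(u)\Big)A'\,y(u)^{-1}.$$
Let $P(\varepsilon)$ act on the $\lambda$-weight space of $V_j$ by $\varepsilon^{\pr{\omega_j-\lambda,\xi}}$. It is polynomial in $\varepsilon$, and $P(0)$ is the projection to the highest weight lines. On $V_j$ we have $\xi(u)=u^{\pr{\omega_j,\xi}}P(u^{-1})$, and $\pr{\omega_j,\xi}$ depends only on the $\theta$-orbit of $j$. So the first identity holds with $N_i=n_iM\pr{\omega_i,\xi}$ and
$$Q_i(\bz,\varepsilon)=\tr\Big(\Big(\prod_{l=1}^M\big(\Sigma(z^l)\,\theta\,P(\varepsilon)\big)\cdot A'\Big)^{n_i}\;\Big|\;V_i\otimes\Ok_E\Big).$$
This trace is fixed by $\tau^{d_i}$ when $\varepsilon$ is invertible, and hence identically.

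It remains to compute $Q_i(\bz,0)$. We claim that the coefficient of $v_j$ in $\Sigma(z)v_j$ is $z_j$ if $j\in I_0$, and is $1$ otherwise. Indeed, the factors of $\Sigma(z)$ with index different from $j$ fix $v_j$. The factor with index $j$, if there is one, sends $v_j$ to $z_jv_j$ plus a vector of weight $\omega_j-\alpha_j$. The remaining factors cannot bring that vector back to weight $\omega_j$.

Hence $Q_i(\bz,0)$ is a product of $n_iM$ Galois conjugates of such coefficients. Fix $l$. The matrix $\Sigma(z^l)$ is applied $n_i$ times. Between two consecutive applications, the index $j$ of the current highest weight line moves by $\theta^M=\theta$. So $j$ cycles through the $\theta$-orbit of $i$, and it equals $i$ exactly $n_i/d_i=[E:E_i]$ times. Thus $Q_i(\bz,0)$ is a product of conjugates of $z_i^1,\dots,z_i^M$, with $[E:E_i]$ conjugates of each. This gives the second identity.
\end{proof}

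\subsection{The degeneration}
\begin{proof}[Proof of Proposition \ref{p:key}]
Fix $m$ and a point $a=(a_i)\in\fc(\Ok_L/\pi^m)$. Teichm\"uller expansions in powers of $\varpi$ identify
$$\mathcal A=(\Ok_{\breve E}/\pi^m)^{RM}$$
with an affine space over $k$. The group $k^\times$ acts on $\mathcal A$ through Teichm\"uller lifts $[u]$. In these coordinates the action is linear, with the positive weights $\ell_i$. Define a closed subvariety
$$\mathcal Z=\{(\bz,\varepsilon)\in\mathcal A\times\A^1_k\mid Q_i(\bz,[\varepsilon])=[\varepsilon]^{N_i}a_i\text{ for all }i\in I_0\}.$$
It is stable under the action $u\cdot(\bz,\varepsilon)=([u]\cdot\bz,u\varepsilon)$, which contracts $\mathcal A\times\A^1_k$ to the origin. Its fiber $\mathcal Z_1$ over $\varepsilon=1$ is $(\chi\circ\Phi)^{-1}(a)$, and all fibers over $\varepsilon\neq0$ are isomorphic to $\mathcal Z_1$.

By Lemma \ref{l:lead}, the fiber $\mathcal Z_0$ is defined by the conditions
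$$\sum_{l=1}^Mv_E(z^l_i)\ge m[E_i:F]\qquad(i\in I_0).$$
These conditions involve disjoint sets of variables, and $m[E_i:F]\le me$. So $\mathcal Z_0$ is a finite union of coordinate subspaces, each of codimension $\sum_im[E_i:F]=mr$.

Consider the set of points of $\mathcal Z$ at which the fiber of $\mathcal Z\to\A^1_k$ has local dimension greater than $\dim\mathcal Z_0$. It is closed by Chevalley's semicontinuity theorem, and it is stable under $k^\times$. It does not contain the origin, so it is empty. Therefore $\mathcal Z_1$ has codimension at least $mr$ in $\mathcal A$.

On the other hand, $\mathcal Z$ is a non-empty fiber of a morphism from $\mathcal A\times\A^1_k$ to an affine space of dimension $mr$. So $\dim\mathcal Z\ge\dim\mathcal Z_0+1$, and hence $\mathcal Z_1\ne\emptyset$. This shows that $\chi^{-1}(a)$ is non-empty.

Finally, let $g\in\chi^{-1}(a)\subset G(\Ok_{\breve E}/\pi^m)$. Choose $M$ by applying Lemma \ref{l:smooth} to the reduction of $g$. By smoothness, $g$ lifts to a point of $\mathcal A$ near which $\mathcal A\to G(\Ok_{\breve E}/\pi^m)$ is the perfection of a smooth morphism. Such a map preserves local codimension under pull-back. So $\chi^{-1}(a)$ has codimension at least $mr$ at $g$. Each of its components also has codimension at most $mr$, because the source of $\chi$ is irreducible and the target has dimension $mr$. This completes the proof.
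\end{proof}

\end{document}
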